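\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Optimal Bend-and-Break via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the optimal Bend-and-Break theorem of Jovinelly, Lehmann, and Riedl. Their degeneration of stable maps is replaced by an intersection of hyperplanes in a projective space.
\end{abstract}

\maketitle

\section{Introduction}

Bend-and-Break produces rational curves of controlled degree from a curve on which the canonical class is negative. The method originates in \cite{Mori79} and was developed in \cite{MM86, Kollar}. The purpose of this note is to simplify the proof of its optimal form, \cite[Theorem 1.1]{JLR}.

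\begin{theorem}[Jovinelly--Lehmann--Riedl] \label{theo:main}
Work over an algebraically closed field of any characteristic. Let $H$ be a nef $\mathbb{R}$-Cartier divisor on a projective variety $X$ of dimension $n$, and let $C \subset X$ be an irreducible curve which avoids the singular locus of $X$ and satisfies $K_X \cdot C < 0$. Then each closed point $x \in C$ lies on a rational curve $R \subset X$ with
$$H \cdot R \leq (n+1) \frac{H \cdot C}{-K_X \cdot C}.$$
\end{theorem}

Miyaoka and Mori obtained the constant $2n$ in \cite[Theorem 5]{MM86}. Lines in $\PP^n$ show that $n+1$ cannot be lowered.

The insight of \cite{JLR} is that a family of maps from a curve to $X$ should break off one rational curve for every $n+1$ parameters. They prove this (``Bend-and-Shatter'') in the Kontsevich stack, by adding auxiliary marked points, constraining them inductively with general divisors, and letting them collide with the original markings. We keep their count but obtain it directly. Embed $X$ in $\PP^N$ and view a map as a tuple $s$ of sections of a fixed line bundle. The tuples which satisfy the equations of $X$ form a closed subset of a projective space. On this set, fixing the image of a point $q$ takes $n$ linear conditions, and forcing a base point at $q$ takes one more. Linear conditions can be imposed at many points at once, and blowing up the resulting base points on a surface gives the rational curves.

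This argument is Lemma \ref{lem:break}. It takes the place of both \cite[Lemma 2.1]{JLR} and \cite[Proposition 2.2]{JLR}, and it needs no stable maps, no auxiliary markings, and no induction. The remainder of the note proves the standard steps which \cite{JLR} uses without proof. In our setting even the dimension estimate is a count of equations, so neither the Hilbert scheme nor the scheme of morphisms is required.

\subsection{Earlier work}
Besides the count above, we take from \cite{JLR} the observation that a tree of curves is not contracted if it joins a point to a divisor missing that point. Resolving a one-parameter family of maps on a surface, amplifying by Frobenius, and reducing modulo $p$ are the methods of \cite{Mori79, MM86}. The passage to nef $\mathbb{R}$-divisors is a variant of the one in \cite[II.5.8]{Kollar}. Tuples of sections with base points allowed are the quasimaps of Drinfeld; see \cite{CKM14} for the general theory.

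Two recent papers avoid reduction modulo $p$. Guo and Xie \cite{GX26} use weighted jets of the affine cone to construct rational curves on smooth projective varieties in characteristic $0$, without the optimal bound of Theorem \ref{theo:main}. The bundle $\mathcal{E}$ in Proposition \ref{prop:bend} also appears in their work. Li, Sun, Wang, and Zhou \cite{LSWZ26} obtain the constant $n+1$ for compact K\"ahler pairs from a variational problem for holomorphic discs. Both arguments are substantially longer than the one given here, and neither treats positive characteristic.

\section{Breaking curves: linear conditions on sections}

We work over an algebraically closed field $\Bbbk$ and use two classical facts:
\begin{itemize}
\item Any two points of an irreducible variety lie on an irreducible curve in it \cite[\S 6]{Mumford}.
\item A rational map from a smooth projective surface to a projective variety becomes a morphism after finitely many blow-ups of points over its indeterminacy locus \cite[IV.3.3]{Shafarevich}.
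\end{itemize}

Let $X \subset \PP^N$ be a projective variety of dimension $n$ whose ideal is generated by forms $F_1, \dots, F_r$ of degrees $a_1, \dots, a_r$. Let $f : B \to X$ be a non-constant map from a smooth connected projective curve of genus $g$, and set $L = f^*\OO(1)$. Substituting sections into the $F_j$ defines a polynomial map
$$F : V = H^0(B,L)^{\oplus (N+1)} \longrightarrow W = \bigoplus_{j=1}^r H^0(B, L^{a_j}).$$
Write $\PP(V)$ for the space of lines in $V$ and consider the closed subset
$$Q = \{ [s] \in \PP(V) \mid F(s) = 0 \}.$$
We identify $f$ with its tuple of coordinates, so that $[f] \in Q$.

\begin{lemma}[Breaking by hyperplanes] \label{lem:break}
Let $q_1, \dots, q_k \in B$ be distinct points, where $k \geq 1$. If $\dim_{[f]} Q \geq k(n+1)$, then there are rational curves $R_1, \dots, R_k \subset X$, not necessarily distinct, such that $f(q_i) \in R_i$ and
$$\deg R_1 + \dots + \deg R_k \leq \deg L.$$
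\end{lemma}

\begin{proof}
Set $y_i = f(q_i)$. For each $i$ choose $n$ linear forms $\ell_{i1}, \dots, \ell_{in}$ on $\PP^N$ whose common zero locus on $X$ is finite and contains $y_i$. Choose also a linear form $\ell$ which vanishes at no $y_i$. The $kn$ equations $\ell_{ij}(s(q_i)) = 0$ are linear in $s$ and hold for $f$, so they hold on an irreducible closed subset $Y \subset Q$ of dimension at least $k$ containing $[f]$. Since $Y$ is projective, some $[s_0] \in Y$ satisfies the $k$ further linear equations $\ell(s_0(q_i)) = 0$.

Let $T$ be the normalization of an irreducible curve in $Y$ through $[s_0]$ and $[f]$, and let $t_0, t_1 \in T$ lie over these two points. The tautological tuple $\sigma$ of sections of $L \boxtimes \OO_T(1)$ defines a rational map $\varphi : B \times T \dashrightarrow X$. The common zero locus of $\sigma$ contains no fiber $B \times \{t\}$ and is disjoint from $B \times \{t_1\}$, so it is finite. There are two curves through the point $(q_i, t_0)$ on which we can control $\varphi$:
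\begin{itemize}
\item The curve $\{q_i\} \times T$ is mapped into a finite set and contains $(q_i,t_1)$. It is therefore contracted to $y_i$.
\item The section $\ell(\sigma)$ vanishes at $(q_i,t_0)$, hence along a curve through this point. That curve is mapped into the hyperplane $\{\ell = 0\}$, which misses $y_i$.
\end{itemize}

Resolve $\varphi$ by blow-ups to get a morphism $\psi : S \to X$, and let $E_i \subset S$ be the preimage of $(q_i,t_0)$. It is connected and meets the strict transforms of both curves, so $\psi(E_i)$ contains $y_i$ and at least one other point. Thus $E_i$ is a union of exceptional curves, and one of these maps onto a rational curve $R_i$ through $y_i$. The $E_i$ are disjoint and lie in the fiber $S_{t_0}$ of $S \to T$. Since $\psi^*\OO(1)$ is nef,
\[
\sum_{i=1}^k \deg R_i \leq \psi^*\OO(1) \cdot S_{t_0} = \psi^*\OO(1) \cdot S_{t_1} = \deg L. \qedhere
\]
\end{proof}

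To apply the lemma we need a lower bound on the dimension of $Q$. The following one can be read off from Mori's estimate for $\Mor(B,X)$ \cite[II.1.2]{Kollar}, because fixing $L$ costs at most $g$ parameters. We give a direct proof, which is the usual obstruction argument written in coordinates.

\begin{proposition} \label{prop:bend}
If $f(B)$ lies in the smooth locus of $X$, then
$$\dim_{[f]} Q \geq -K_X \cdot f_*B + (n+1)(1-g) - 1.$$
\end{proposition}

\begin{proof}
The Jacobian matrix of $(F_1, \dots, F_r)$ along $f$ is a map $J : L^{\oplus (N+1)} \to \bigoplus_j L^{a_j}$ of constant rank $N-n$. Its image $\mathcal{N}$ is therefore a subbundle, and by the Euler sequence its kernel $\mathcal{E}$ is an extension of $f^*T_X$ by $\OO_B$. Choose a linear projection $\pi$ of $W$ onto its subspace $H^0(B,\mathcal{N})$, and let $Z$ be an irreducible component of $\{\pi \circ F = 0\} \subset V$ containing $f$. Counting equations and using the cohomology sequence of $0 \to \mathcal{E} \to L^{\oplus (N+1)} \to \mathcal{N} \to 0$, we find
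$$\dim Z \geq \dim V - h^0(B,\mathcal{N}) \geq \chi(\mathcal{E}) = -K_X \cdot f_*B + (n+1)(1-g).$$
It remains to show that $F$ vanishes on $Z$.

If it does not, join $f$ by a curve in $Z$ to a point where $F \neq 0$. A branch of this curve at $f$ gives a power series $s(t) \in V[[t]]$ with $s(0) = f$ and
$$F(s(t)) \equiv t^{\nu} w \pmod{t^{\nu+1}}, \qquad \nu \geq 1, \quad w \neq 0, \quad \pi(w) = 0.$$
Fix $b \in B$, trivialize $L$ at $b$, and let $\gamma(t) \in \Bbbk[[t]]^{N+1}$ be the value of $s(t)$ at $b$. Modulo $t^{\nu}$ it lies on the affine cone over $X$, which is smooth at $\gamma(0)$. Hence for some $v \in \Bbbk^{N+1}$ the series $\gamma(t) + t^{\nu} v$ lies on the cone modulo $t^{\nu+1}$, which means that $w(b) + J_b(v) = 0$. Since $b$ is arbitrary, $w$ is a section of $\mathcal{N}$. Then $w = \pi(w) = 0$, a contradiction.
\end{proof}

We also need a well-known specialization property. Let $X_e \subset X$ be the union of the rational curves of degree at most $e$. Let $P_e$ be the set of $(N+1)$-tuples $u$ of binary forms of a common degree between $1$ and $e$ which satisfy the equations of $X$ and have no common zero on $\PP^1$. This is a finite disjoint union of quasi-affine schemes, and $X_e$ is the image of the map $\ev : P_e \to X$ sending $u$ to $[u(1,0)]$.

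\begin{lemma} \label{lem:closed}
An irreducible curve $C \subset X$ which meets $X_e$ in infinitely many points is contained in $X_e$.
\end{lemma}

\begin{proof}
There is an irreducible curve in $\ev^{-1}(C)$ on which $\ev$ is not constant. If $T$ is its smooth projective model, then $\ev$ extends to a surjection $T \to C$. Resolve the associated map $\PP^1 \times T \dashrightarrow X$ to a morphism $\psi : S \to X$. Each fiber $S_t$ is a connected union of rational curves with $1 \leq \psi^*\OO(1) \cdot S_t \leq e$, so $\psi(S_t) \subset X_e$. As $S_t$ meets the strict transform of $\{[1:0]\} \times T$, we have $\ev(t) \in \psi(S_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
We begin with the case where $H$ is the hyperplane class of an embedding $X \subset \PP^N$. Let $f : B \to X$ be a map as above with image in the smooth locus and with $d = -K_X \cdot f_*B > 0$. Set $h = \deg L$. We claim that
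\begin{equation} \label{eq:claim}
f(B) \subset X_e \qquad \text{for} \qquad e = \left\lfloor \frac{(n+1)h}{d} \right\rfloor.
\end{equation}

\emph{Positive characteristic.} Suppose that $\Bbbk$ has characteristic $p > 0$ and that \eqref{eq:claim} fails. Then $f(B) \cap X_e$ is finite by Lemma \ref{lem:closed}. Let $f_m : B_m \to X$ be the composition of $f$ with the $\Bbbk$-linear Frobenius map $B_m \to B$ of degree $p^m$; the curve $B_m$ again has genus $g$. For large $m$ the integer
$$k_m = \left\lfloor \frac{p^m d}{n+1} \right\rfloor - g$$
is positive, and by Proposition \ref{prop:bend} the set $Q$ associated to $f_m$ has dimension at least $k_m(n+1)$ at $[f_m]$. Apply Lemma \ref{lem:break} to $k_m$ points of $B_m$ whose images are not in $X_e$. Each resulting rational curve has degree at least $e+1$, so
$$k_m (e+1) \leq p^m h.$$
Letting $m \to \infty$ gives $e + 1 \leq (n+1)h/d$, contrary to the definition of $e$.

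\emph{Characteristic zero.} Fix $b \in B$. Choose a finitely generated subring $A \subset \Bbbk$ over which $X \subset \PP^N$, $B$, $f$, and $b$ are defined. After inverting an element of $A$, the data over every geometric point of $\Spec A$ satisfy the hypotheses of \eqref{eq:claim} with the same $n$, $d$, and $h$. The tuples $u \in P_e$ with $\ev(u) = f(b)$ form a scheme of finite type over $A$. The closed points of $\Spec A$ are dense and have finite residue fields, and by the previous case this scheme has a non-empty fiber over each of them. By Chevalley's theorem its generic fiber is non-empty, and so has a $\Bbbk$-point. This proves \eqref{eq:claim}.

Taking $f$ to be the normalization of $C$ and rescaling $H$, we obtain the theorem for every ample $\mathbb{Q}$-Cartier divisor.

\emph{Nef divisors.} In general, write $H = \sum h_i D_i$ with $h_i \in \mathbb{R}$ and $D_i$ ample Cartier divisors. Set $D = \sum D_i$ and $c = (n+1)/(-K_X \cdot C)$. Given $\epsilon > 0$, choose $\epsilon_i \in [\epsilon, 2\epsilon]$ with $h_i + \epsilon_i \in \mathbb{Q}$. The $\mathbb{Q}$-Cartier divisor $H + \sum \epsilon_i D_i$ is the sum of a nef and an ample divisor, hence ample \cite{Kleiman}. The ample case gives a rational curve $R_\epsilon$ through $x$ with
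$$H \cdot R_\epsilon - c\, H \cdot C \leq \epsilon \, (2c\, D \cdot C - D \cdot R_\epsilon).$$
Suppose the left side is positive for every $\epsilon$. Then $D \cdot R_\epsilon < 2c\, D \cdot C$, so the positive integers $D_i \cdot R_\epsilon$ are bounded and the left side takes only finitely many values. These values are positive, yet the left side is at most $2 \epsilon c\, D \cdot C$, which is impossible for small $\epsilon$. Thus some $R_\epsilon$ satisfies $H \cdot R_\epsilon \leq c\, H \cdot C$.
\end{proof}

\end{document}
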